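\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\begin{document}

\title{Half-Factorial Orders, One Prime at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Half-factorial, HFD, orders, boundary map, conductor}
\subjclass[2020]{Primary: 13F15, 13A05, 11R27}

\begin{abstract}
Half-factoriality can be lost in an integral extension, but orders in number fields resist this loss better than most domains. Boynton, Coykendall, Moles, and Morrow proved that an integral overring of a half-factorial order has no nonunit of boundary $0$, and that it is half-factorial whenever the order has radical conductor. We derive both theorems from one short counting argument, with no prior knowledge of factorization in the maximal order. We then show by example that the second theorem fails without a hypothesis on the conductor.
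\end{abstract}

\maketitle
\sloppy

\section{Introduction}

When unique factorization fails, the length of a factorization may still survive as an invariant. A domain is \emph{half-factorial} (an HFD) if every nonzero nonunit is a product of irreducibles and any two such factorizations of an element have the same length. The subject begins with Carlitz (\cite{carlitz}), who found that the half-factorial rings of algebraic integers are those of class number at most $2$.

An HFD need not be integrally closed, and so one asks what happens on the way up to its integral closure. In general the closure can fail to be atomic (\cite{Co4}), or be atomic without being half-factorial (\cite{Ro}). The outlook is better for an \emph{order} $R$, that is, a subring of finite index in the ring of integers $D$ of a number field $K$. In this case, Coykendall (\cite{Co2}) proved that $D$ is an HFD if $R$ is. His tool was the \emph{boundary map}, the homomorphism $\partial_R\colon K^*\to\mathbb{Z}$ given by
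\[
\partial_R\left(\frac{\pi_1\cdots\pi_n}{\xi_1\cdots\xi_m}\right)=n-m
\]
for irreducibles $\pi_i,\xi_j$ of the HFD $R$.

Boynton, Coykendall, Moles, and Morrow established two theorems about an HFD order $R$ and a ring $T$ with $R\subseteq T\subseteq D$. The first, which answers conjectures from \cite{MO}, says that the elements of $T$ of boundary $0$ are units (\cite[Theorem 2.9]{BCMM}). The second, their squeeze theorem, says that $T$ is an HFD if the conductor $(R:D)$ is radical (\cite[Theorem 3.5]{BCMM}). They begin with the fact that $D$ has class number at most $2$, classify the irreducibles of boundary $0$, and eliminate these with an infinite family of ``partial conductors.'' The squeeze theorem requires in addition the equality $D=U(D)R$, where $U(D)$ is the unit group, and a case analysis in the rings $R[\alpha]$.

There are also routes through the structure theory of orders. An order of finite elasticity has just one prime of $D$ over each of its primes (\cite{HK}, \cite[Corollary 3.7.2]{GHK}). Once this is granted, every element of $D$ has a power in $R$ (\cite[Lemma 2.1]{R25}), and the first theorem follows. Rago's characterization of HFD orders in \cite{R25}, which includes $D=U(D)R$, takes that elasticity theorem and the bound $|\mathrm{Pic}(R)|\leq 2$ as inputs. Orders with radical conductor are seminormal, and half-factoriality and its ascent to overrings in the seminormal weakly Krull setting are treated by Geroldinger, Kainrath, and Reinhart (\cite[Theorem 6.2 and Proposition 6.4]{GKR}).

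Our proofs of the two theorems use none of these results, and involve no localizations, Picard groups, or cases according to the class number. The one point to be proved is that \emph{the least principal power of each nonzero prime of $D$ is generated by an irreducible of $R$}. The closest earlier arguments are Rago's. In the setting of transfer Krull orders, he proves this for primes not dividing the conductor (\cite[Section 3]{R24}). Assuming $\mathrm{Pic}(R)\cong\mathrm{Cl}(D)$, he also uses generators of these prime powers to show that one prime of $D$ lies over each prime of $R$ (\cite[Section 4]{R24}). Our count is a global form of the standard bound on lengths in finitely primary monoids that he uses there. The simplification is that a single factorization in $R$ treats any prime, and yields at once the generator and the uniqueness of the prime lying over.

The second section gives this argument and deduces the first theorem, using only ideal factorization and the finiteness of the class number. The third section proves the squeeze theorem in the sharper form $T=U(T)R$. Its only further input is Dirichlet's theorem on primes in ray classes, which also underlies the bound on $\mathrm{Pic}(R)$ used in \cite{BCMM} and \cite{R25}.

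The fourth section is a supplement and plays no part in these proofs. It exhibits an HFD order with an intermediate ring that is not an HFD. This answers in the negative the question left open in \cite{BCMM}, which is recorded as a conjecture in \cite[Section 6]{GKR}. We know of no earlier example.

\section{Boundaries in Overrings of Orders}

In this section and the next, $R$ is an HFD order in the ring of integers $D$, $\partial=\partial_R$, and $h$ is the class number of $D$. By a prime of $D$ we mean a nonzero prime ideal. We factor the conductor into powers of distinct primes,
\[
I:=(R:D)=P_1^{e_1}\cdots P_s^{e_s},
\]
and fix a nonzero $c\in I$. Since $I\subseteq R$, membership in a ring between $R$ and $D$ depends only on the residue class modulo $I$.

As observed in \cite{Co2}, the boundary is nonnegative on $D$. Indeed, if $0\neq x\in D$ then $cx^n\in R$, and so $\partial(c)+n\partial(x)\geq 0$ for all $n\geq 1$. In particular, units of $D$ have boundary $0$.

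Fix a positive multiple $N$ of $|U(D/I)|$ with $N\geq e_i$ for all $i$. For $x\in D$, the residue of $x^N$ modulo $P_i^{e_i}$ is $0$ if $x\in P_i$ and is $1$ otherwise. Hence
\begin{equation}\label{power}
x^N\equiv y^N \pmod I\quad\text{whenever $x,y\in D$ lie in exactly the same $P_i$.}
\end{equation}

Finally, for each prime $P$ of $D$, let $a_P$ generate the least positive power of $P$ that is principal. By unique factorization of ideals, a nonzero element of $D$ that lies in no prime other than $P$ is a unit times a power of $a_P$. Similarly, if $0\neq x\in D$ then $x^h$ is a unit times a product of powers of the $a_P$ with $x\in P$.

The following proposition carries both theorems.

\begin{prop}\label{key}
For every prime $P$ of $D$, the element $a_P$ is associated in $D$ to an irreducible of $R$.
\end{prop}

\begin{proof}
We first find a prime $Q$ over the maximal ideal $\mathfrak{p}:=P\cap R$ with $\partial(a_Q)>0$. Let $b$ generate $(\mathfrak{p}D)^h$, so that the primes containing $b$ are those over $\mathfrak{p}$. By prime avoidance in $R$, choose $r\in\mathfrak{p}$ outside every $P_i$ that does not lie over $\mathfrak{p}$. Then $b^N\equiv r^N\pmod I$ by \eqref{power}. Thus $b^N$ is a nonzero element of $R\cap P$, and $\partial(b)>0$. Since $b^h$ is a unit times a product of elements $a_Q$ with $Q$ over $\mathfrak{p}$, one of these has $\partial(a_Q)>0$.

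Now let $m$ be the number of prime ideal factors of $cD$, counted with multiplicity. The element $ca_Q^{m+1}\in R$ has boundary greater than $m$, so it is a product of more than $m$ irreducibles of $R$. But at most $m$ of its prime ideal factors differ from $Q$. Hence one of these irreducibles, say $\pi$, lies in no prime other than $Q$, and $\pi=ua_Q^k$ with $u\in U(D)$ and $k\geq 0$. Taking boundaries gives $1=k\partial(a_Q)$, and so $k=1$. Finally, $\pi\in Q\cap R=\mathfrak{p}\subseteq P$, which forces $P=Q$.
\end{proof}

\begin{thm}\label{boundary}
Let $R$ be an HFD order in the ring of integers $D$. Then $x^N\in R$ for all $x\in D$. Consequently, if $T$ is a ring with $R\subseteq T\subseteq D$, every $z\in T$ with $\partial_R(z)=0$ is a unit of $T$.
\end{thm}

\begin{proof}
By Proposition \ref{key} we may take every $a_P$ in $R$. Given $x\in D$, let $r\in R$ be the product of the $a_{P_i}$ with $x\in P_i$. By \eqref{power}, $x^N\equiv r^N\pmod I$, and so $x^N\in R$.

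If $\partial(z)=0$, then $z^N$ is an element of $R$ of boundary $0$, that is, a unit of $R$. Hence $z^{-1}=z^{N-1}z^{-N}\in T$.
\end{proof}

\section{The Squeeze Theorem}

Proposition \ref{key} shows in particular that every prime element of $D$ is associated to an element of $R$. To exploit this, we recall Dirichlet's theorem in the form that we need.

\begin{lem}\label{dirichlet}
If $0\neq y\in D$ lies in no $P_i$, then $y\equiv p\pmod I$ for some prime element $p$ of $D$.
\end{lem}

\begin{proof}
Every ray class modulo $I$ contains a prime ideal (\cite[Chapter VII, Theorem 13.2]{N}). A prime in the class of $yD$ has the form $y\lambda D$, where $\lambda\in K^*$ and $\lambda-1$ has valuation at least $e_i$ at each $P_i$. Take $p=y\lambda$.
\end{proof}

The next proof begins by replacing an element with one comaximal to the conductor, a device also used in \cite[Theorem 3.5]{BCMM} and \cite[Section 2]{CM}. The case analysis disappears once we notice that the resulting unit lies in the intermediate ring.

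\begin{thm}\label{squeeze}
Let $R$ be an HFD order in the ring of integers $D$, and suppose that $I=(R:D)$ is radical. If $T$ is a ring with $R\subseteq T\subseteq D$, then $T=U(T)R$ and $T$ is an HFD.
\end{thm}

\begin{proof}
We may assume that $R\neq D$. Given $x\in T$, put
\[
e=x^N,\qquad y=x+1-e.
\]
Then $y\in T$, and $e\in R$ by Theorem \ref{boundary}. Modulo $P_i$, the pair $(e,y)$ is $(0,1)$ if $x\in P_i$ and is $(1,x)$ otherwise. So $y$ lies in no $P_i$ and, as $I$ is the intersection of the $P_i$, we have $x\equiv ey\pmod I$.

By Lemma \ref{dirichlet} and Proposition \ref{key}, $y\equiv ur\pmod I$ with $u\in U(D)$ and $r\in R$. Neither $u$ nor $r$ lies in any $P_i$, so $u^N\equiv r^N\equiv 1\pmod I$ by \eqref{power}. Therefore
\[
u\equiv yr^{N-1},\qquad u^{-1}\equiv u^{N-1},\qquad u^{-1}x\equiv er\pmod I.
\]
These congruences show in turn that $u\in T$, that $u^{-1}\in T$, and that $u^{-1}x\in R$. Thus $T=U(T)R$.

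It follows that an irreducible of $T$ has the form $u\pi_1\cdots\pi_n$ with $u\in U(T)$ and each $\pi_j$ irreducible in $R$. The $\pi_j$ have boundary $1$ and so are nonunits of $T$. Hence $n=1$, and every irreducible of $T$ has boundary $1$. Since $T$ is Noetherian, each nonzero nonunit $t\in T$ is a product of irreducibles, and every such product has exactly $\partial(t)$ factors.
\end{proof}

\section{An Order with Nonradical Conductor}

We close by showing that the hypothesis on the conductor cannot be deleted from the squeeze theorem. Let $\zeta$ be a primitive $56$th root of unity. The ring $D=\mathbb{Z}[\zeta]$ has class number $2$ (\cite{Ma}) and so is an HFD (\cite{carlitz}).

Let $P$ be a prime of $D$ over $3$, and let $V$ be the completion of $D$ at $P$, with valuation $v$. As $3$ has order $6$ modulo $56$, $V$ is unramified over the $3$-adic integers $\mathbb{Z}_3$, with residue field $\mathbb{F}_{729}$. Thus
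\[
V=W\oplus Wi,\qquad\text{where } W=\mathbb{Z}_3[\theta],\quad \theta^3=\theta+1,\quad i^2=-1.
\]

\begin{lem}\label{global}
The prime $P$ is not principal, and every unit of $V$ is congruent modulo $81$ to a unit of $D$.
\end{lem}

\begin{proof}
The prime $3$ splits in the subfield $\mathbb{Q}(\sqrt{-14})$, and the relative norm of $P$ is the sixth power of one of its two factors. If $P$ were principal, we could therefore solve $a^2+14b^2=729$ in integers not both divisible by $3$. The only solutions are $(\pm27,0)$ and $(\pm15,\pm6)$, so $P$ is not principal.

The group $\mathbb{F}_{729}^*$ has order $56\cdot 13$, and the residue of $\zeta$ has order $56$. The unit $1-\zeta$ satisfies
\[
(1-\zeta)^{28}\equiv(1-\zeta)(1-\zeta^{27})=\zeta^{-1}-\zeta\not\equiv\pm1\pmod{3V},
\]
since the residue of $\zeta$ has degree $6$ over $\mathbb{F}_3$. Hence the residues of $\zeta$ and $1-\zeta$ generate $\mathbb{F}_{729}^*$.

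Let $\Lambda\subseteq\mathbb{F}_{729}$ consist of the residues of those $t\in V$ with $1+3t\in U(D)$. This is an additive subgroup, stable under the Frobenius automorphism $\sigma\colon\zeta\mapsto\zeta^3$. Since $(1+3^kt)^3\equiv1+3^{k+1}t\pmod{3^{k+2}V}$ for $k\geq1$, it suffices to show that $\Lambda=\mathbb{F}_{729}$.

By Hensel's lemma, applied to $X^4+1$ and $X^2+X+2$, we may choose roots of unity $\omega,\eta\in D$ of orders $8$ and $7$ with
\[
\omega\equiv2+2i,\qquad \gamma:=\eta+\eta^2+\eta^4\equiv4+2i\pmod{9V}.
\]
The element $\varepsilon=\omega-\eta$ is a unit of $D$, and $\tau=\sigma^2$ fixes $\omega$ and squares $\eta$. So
\[
\varepsilon\,\tau(\varepsilon)\,\tau^2(\varepsilon)=\omega^3-\gamma\omega^2-(1+\gamma)\omega-1\equiv-\bigl(1+3(i-1)\bigr)\pmod{9V}.
\]
Write $\varepsilon^{728}=1+3t$. Raising the last congruence to the power $728$ gives $t+\tau(t)+\tau^2(t)\equiv1-i\pmod{3V}$. The trace of $\Lambda$ to $\mathbb{F}_9$ therefore contains $1-i$ and its conjugate $1+i$, and so is all of $\mathbb{F}_9$. The kernel of this trace is $(\tau-1)\mathbb{F}_{729}$, whence $\mathbb{F}_{729}=\Lambda+(\tau-1)\mathbb{F}_{729}$. As $(\tau-1)^3=0$ on $\mathbb{F}_{729}$, iterating this equality gives $\Lambda=\mathbb{F}_{729}$.
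\end{proof}

We now describe the order locally. Let $M=\mathbb{Z}_3+\mathbb{Z}_3\theta+3W$, a subgroup of index $3$ in $W$, and consider the rings
\[
B=\mathbb{Z}_3[3\theta]=\mathbb{Z}_3+3M,\qquad A=B[9i]=B\oplus 9Bi.
\]
Note that $A$ contains $3M$, $9W$, and $81V$. For $g=g_0+g_1i$ with $g_0,g_1\in W$, we have $9g\in A$ if and only if $g_1\in B$, and $27g\in A$ if and only if $g_1\in M$.

\begin{lem}\label{local}
The ring $A$ has the following properties.
\begin{enumerate}
\item If $0\neq x\in A$ and $v(x)\geq2$, then $x$ is divisible in $A$ by an element of valuation $2$.
\item No product of two elements of $A+27V$ of valuations $1$ and $2$ is congruent to $27\theta^2i$ modulo $81$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) we use induction on $v(x)$, the case $v(x)=2$ being trivial. Suppose that $v(x)=3$, so that $x=27g$ with $g_1\in M$. If $g_1$ is a unit of $W$, then $x=(3g_1)(9g/g_1)$ is a suitable factorization in $A$.

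Otherwise $g_1=3w$ with $w\in W$, and $g_0$ is a unit. For $\alpha=1,\theta,\theta+1$, the residues of $\alpha^{-2}$ are $1$, $1+\theta-\theta^2$, and $1-\theta-\theta^2$, which span $W/3W$. So $g_0/\alpha^2\notin M$ for one of these $\alpha$, and we may choose $k\in\mathbb{Z}$ with $\mu:=w/\alpha-kg_0/\alpha^2\in M$. Then $3\alpha+9ki\in A$ has valuation $1$, and
\[
\frac{x}{3\alpha+9ki}\equiv 9g\left(\frac1\alpha-\frac{3ki}{\alpha^2}\right)\equiv\frac{9g_0}{\alpha}+27\mu i\pmod{81V}.
\]
This quotient lies in $A$ and is the required divisor.

If $v(x)\geq4$, write $x=81g$. When $g_1$ is a unit, we use $x=(9g_1)(9g/g_1)$. When it is not, $g_1\in M$, so $x/3\in A$ and the induction hypothesis applies to $x/3$.

For (2), the first factor is congruent modulo $9$ to $3\mu$ with $\mu\in M$, and the second is congruent modulo $27$ to $9(w+ki)$ with $w\in W$ and $k\in\mathbb{Z}$. Their product is $27(\mu w+k\mu i)$ modulo $81$. But $k\mu\in M$, whereas $\theta^2\notin M$.
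\end{proof}

\begin{thm}
The order $R=D\cap A$ is an HFD, but the intermediate ring $T=D\cap(A+27V)$ is not.
\end{thm}

\begin{proof}
Both rings contain $P^4$ and so are orders. Since $D$ is an HFD, $R$ will be one if every nonzero $x\in R$ that is reducible in $D$ is reducible in $R$. So let $x=yz$, where $y,z$ are nonunits of $D$ and $v(y)\leq v(z)$.

If $v(y)=0$, put $a=1$. If not, then $x\in P^2$. A generator of $P^2$ is irreducible in $D$, as $P$ is not principal, and so it divides $x$ properly. Changing the factorization, we may take $y$ to be this generator, and we let $a$ be a divisor of $x$ as in Lemma \ref{local}(1).

In either case $a$ and $x/a$ lie in $A$, and $v(a)=v(y)$. By Lemma \ref{global}, after multiplying $y$ by a unit of $D$ and $z$ by its inverse, we have $y=a\lambda$ with $\lambda$ in the group $1+81V\subseteq A$. Then $y$ and $z=(x/a)\lambda^{-1}$ both lie in $R$, as desired.

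We turn to $T$. The complex conjugate $\overline{P}$ is nonprincipal, and it differs from $P$ because $-1$ is not a power of $3$ modulo $56$. By Lemma \ref{global}, the principal ideal $P^3\overline{P}$ has a generator $x\equiv27\theta^2i\pmod{81V}$, and $x\in T$. The element $x$ is a product of two nonunits of $D$, and in any such product the factors generate $P\overline{P}$ and $P^2$. By Lemma \ref{local}(2) they cannot both lie in $T$, so $x$ is irreducible in $T$. If $T$ were an HFD, then $\partial_T(x)=1$, and one of these two nonunits of $D$ would have boundary $0$. This contradicts Theorem \ref{boundary} for the order $T$.
\end{proof}

\end{document}
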